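\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\Abf}{\mathbf{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\po}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\AP}{\operatorname{AP}}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\div}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
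\numberwithin{equation}{section}

\begin{document}

\title[Existence and non-existence of invariant measures]
{Existence and non-existence of invariant measures for stochastic parabolic-hyperbolic equations with almost periodic noise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We ask whether a scalar conservation law with additive noise, white in time and almost periodic in space, has an invariant measure in the Besicovitch space when the frequencies of the noise do not lie in a lattice. The answer depends on the space dimension $N$. For $N\ge3$ it is generically negative, even with full viscosity, a Lipschitz genuinely nonlinear flux, and an arbitrarily small noise with spectrum in a shell away from the origin: every solution escapes to infinity, in probability and in time average. For $N=1$, a coercive flux and a noise with almost periodic primitive, an invariant measure always exists, with no Diophantine or non-degeneracy condition.
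\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

This paper concerns the existence of invariant measures for
\begin{equation}\label{e1.1}
du+\div\bff(u)\,dt-D^2:\Abf(u)\,dt=g(x)\cdot d\beta(t),\qquad x\in\R^N.
\end{equation}
Here $\bff=(f_1,\dots,f_N)$ is the flux, $\Abf'(u)$ is a symmetric nonnegative matrix, $\beta$ is a standard Brownian motion in $\R^m$, and $g=(g_1,\dots,g_m)$ is almost periodic with mean value zero. A central case is $\Abf(u)=uI$, that is,
\begin{equation}\label{e1.2}
du+\div\bff(u)\,dt=\Delta u\,dt+g(x)\cdot d\beta(t).
\end{equation}

We write $\AP(\R^N)$ for the uniform closure of the real trigonometric polynomials $\sum c_\lambda e^{2\pi i\lambda\cdot x}$, and $\AP^k(\R^N)$ for the functions whose derivatives up to order $k$ lie in it. The spectrum of such a function is the set of its frequencies $\lambda$. We identify $\AP(\R^N)$ with $C(\bbG_N)$, where $\bbG_N$ is the Bohr compactification of $\R^N$. The mean value becomes the integral against the Haar probability $\mm$, and the Besicovitch space becomes $L^1(\bbG_N)$. An invariant measure is a Borel probability $\mu$ on $L^1(\bbG_N)$ with $\int P_t\Psi\,d\mu=\int\Psi\,d\mu$ for all $t\ge 0$ and all bounded continuous $\Psi$, where $P_t\Psi(u_0)=\bbE\Psi(u(t))$.

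For periodic $g$, invariant measures were constructed by Debussche and Vovelle \cite{DV} and by Chen and Pang \cite{CP}. Espitia, Frid and Marroquin \cite{EFM1,EFM2} took up the almost periodic problem. In \cite{EFM2} they obtain an invariant measure for \eqref{e1.1} when the flux is Lipschitz, the spectrum lies in the group generated by $\Z$-independent vectors $\lambda_1,\dots,\lambda_P$, and the quantity
\[
\sup_{\tau,\zeta}\int_\R\frac{\delta\,(\Abf'(\xi):\zeta\otimes\zeta+\delta)}
{(\Abf'(\xi):\zeta\otimes\zeta+\delta)^2+\delta^\nu|\bff'(\xi)\cdot\zeta+\tau|^2}\,\frac{d\xi}{1+\xi^2}
\]
tends to zero like a power of $\delta$, for some $\nu\in(1,2)$. The supremum is over $\tau\in\R$ and $\zeta=|n|^{-1}\sum n_j\lambda_j$, $0\ne n\in\Z^P$. If the $\lambda_j$ are linearly dependent over $\R$, these $\zeta$ accumulate at $0$, and taking $\tau=0$ shows that the supremum is at least $\pi$ for every $\delta$. So the hypothesis holds only when the frequency group is discrete, and then $g$ is periodic. The existence problem for non-periodic noise is therefore left open, and it is the problem we treat.

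\subsection{Main results}
Low frequencies in $g$ are an obvious obstruction, already for $\bff=0$. Our main theorem shows that existence fails when there are no low frequencies at all. We assume the following about the flux.
\begin{enumerate}
\item[(F1)] $\bff$ extends holomorphically to a strip around the real axis, on which $|\bff'|\le L<\infty$.
\item[(F2)] The curve $\bff(\R)$ lies in no two-dimensional affine plane, and $\bff'(\xi)$, $\bff''(\xi)$ are linearly independent for every $\xi\in\R$.
\item[(F3)] $f_1(\xi)\to+\infty$ as $|\xi|\to\infty$, and $\inf_\R f_2'>0$.
\end{enumerate}
Condition (F2) requires $N\ge3$. A simple example is $(\sqrt{1+\xi^2},\xi,\sin\xi,0,\dots,0)$. An example in which no $e\cdot\bff$, $e\neq0$, is affine on any interval is
\[
\bff(\xi)=\big(\sqrt{1+\xi^2},\ 2\xi+\sin\xi,\ \cos\xi,\dots,\ \cos(N-2)\xi\big).
\]
(If $\bff''=c\,\bff'$ at $\xi$, the second and third components give $\cos\xi=-\frac12$ and $|c|=3^{-1/2}$, while the first gives $|c|<\frac1{10}$.)

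Fix $m\ge1$ and a nonempty bounded open set $\cO=-\cO\subset\R^N$ with $0\notin\overline\cO$, for instance $\{1<|\lambda|<2\}$. We use two complete metric spaces of noises.
\begin{itemize}
\item The limit-periodic class $\cX_{lp}$ is the uniform closure of the $\R^m$-valued trigonometric polynomials with frequencies in $\cO\cap\Q^N$.
\item The quasi-periodic class $\cX_{qp}$ is the closure in $\R^N\times C(\bbT^{N+1};\R^m)$ of the set of pairs $(\alpha,h)$ in which $h\ne0$ is a trigonometric polynomial whose frequencies $(n,l)\in\Z^N\times\Z$ satisfy $n+l\alpha\in\cO$. The pair $(\alpha,h)$ stands for the noise $g(x)=h(x,\alpha\cdot x)$.
\end{itemize}
In both cases the spectrum of $g$ lies in $\overline\cO$, so $g$ and all the functions $\Delta^{-k}g$ belong to $\AP^\infty(\R^N)$. In the second case the frequency group has $N+1$ generators.

\begin{theorem}[Non-existence for $N\ge3$]\label{T:1}
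Assume {\rm(F1)--(F3)}. Each of $\cX_{lp}$ and $\cX_{qp}$ contains a dense $G_\delta$ set of noises $g$ with the following property. For every $u_0\in L^1(\bbG_N)$ and every $K>0$, the solution of \eqref{e1.2} satisfies
\begin{equation}\label{e1.3}
\lim_{T\to\infty}\frac1T\int_0^T\bbE\,\mm\{|u(t)|\le K\}\,dt=0 .
\end{equation}
In particular, \eqref{e1.2} has no invariant measure on $L^1(\bbG_N)$, whatever the mean value of the data.
\end{theorem}

These noises can be arbitrarily small, and one Brownian motion suffices. For each of them the linear equation, $\bff=0$, has a Gaussian invariant measure. For their periodic approximations the nonlinear equation has a stationary solution with every mean (Lemma~\ref{L:3.2}). Moreover, for smooth $u_0$, It\^o's formula gives
\[
2\int_0^T\bbE\|\nabla u\|_{L^2(\bbG_N)}^2\,dt\le\|u_0\|_{L^2(\bbG_N)}^2+T\|g\|_{L^2(\bbG_N)}^2 .
\]
So the growth in \eqref{e1.3} takes place on ever larger length scales, none of which is forced. It is an inverse cascade produced by the nonlinearity.

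In one dimension this cannot happen.

\begin{theorem}[Existence for $N=1$]\label{T:2}
Let $N=1$, let $f\in C^2(\R)$ satisfy $\liminf_{|\xi|\to\infty}f(\xi)/|\xi|>0$, and let $g=G'$. Assume one of the following.
\begin{enumerate}
\item[(a)] $A(u)=u$, $f$ is Lipschitz and $G\in\AP^3(\R)$.
\item[(b)] $f''$ has polynomial growth, $\sqrt{A'}$ is bounded and H\"older continuous with exponent larger than $1/2$, and $G(x)=\tilde G(\lambda_1x,\dots,\lambda_Px)$ with $\tilde G\in C^2(\bbT^P)$ and rationally independent $\lambda_j$.
\end{enumerate}
Then \eqref{e1.1} has an invariant measure with finite first moment on $L^1(\bbG_1)$. It is the law of a stationary solution which is a function of the past of the noise and has a deterministic mean value. If $f(\xi)/|\xi|\to\infty$, there are such solutions with arbitrarily large positive and negative means.
\end{theorem}

Case (b) allows $A=0$ and nonconvex fluxes. It includes the inviscid Burgers equation with quasi-periodic forcing of arbitrary frequencies.

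We state the limits of these results. The case $N=2$ remains open. Theorem~\ref{T:1} is proved for the viscous equation \eqref{e1.2} only. It says nothing about a prescribed Diophantine vector $\alpha$, or about noises whose law is translation invariant. Theorem~\ref{T:2} does not prescribe the mean, and we do not discuss uniqueness.

The idea behind Theorem~\ref{T:1} is as follows. With a periodic noise $s\,g_0$, the stationary solution of mean $a$ carries an average flux $F(a,s)$. If the amplitude $s=S(X)$ varies slowly, every \emph{smooth} solution $U$ of $\div F(U,S)=0$ gives an almost stationary state. A small variation of $S$ acts as a bottleneck and lets $U$ perform a small expansion shock, a jump which the entropy condition would otherwise forbid. When $N\ge3$, small shocks can be assembled into arbitrarily large ones at no further cost in $\|S-1\|_\infty$. One folds the interface into a zigzag and splits each facet into two smaller jumps. The $L^1$ contraction then drives every solution towards the two states of the large shock. The resulting estimate is uniform in time and stable under perturbation of $g$, so Baire's theorem applies.

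\subsection{Earlier works}
The periodic inviscid theory starts with E, Khanin, Mazel and Sinai \cite{EKMS} for the Burgers equation. General fluxes are treated in \cite{DV,CP} by averaging lemmas, which need the nonzero frequencies to stay away from the origin. Without noise, Panov \cite{Pa} proved that almost periodic solutions converge to their mean, in every dimension, under a sharp nonlinearity condition.

On the whole line, with spatially homogeneous forcing, stationary solutions of the Burgers equation were constructed in \cite{BCK,DGR,Li}, among other works. For the gradient Burgers system in $\R^2$ and $\R^3$ see \cite{Du}. The result closest to Theorem~\ref{T:2} is that of Drivas, Dunlap, Graham, La and Ryzhik \cite{DDGLR}. For uniformly parabolic equations on the line with subquadratic flux and homogeneous kick forcing, they obtain invariant measures for an unbounded set of means. As in \cite{DGR,DDGLR}, our a priori bound comes from the associated Hamilton--Jacobi equation. Their compactness step is replaced here by a fixed point argument in $L^1$, a variant of Edelstein's method of asymptotic centres \cite{Ed}; compare also \cite{BGM}.

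We know of no earlier result like Theorem~\ref{T:1}. Lions and Souganidis \cite{LS} showed that Hamilton--Jacobi equations in almost periodic media may have no correctors, but there the gradient, which plays the role of $u$, stays bounded. Several of our tools are borrowed. That a bottleneck sustains an expansion shock is well known in one dimension \cite{JL,AKR}. Comparison with steady states in place of constants is used in \cite{AuP,Da}. The triangle inequality and the convexity in Lemma~\ref{L:4.1} are the classical properties of relaxed interfacial energies, due to Ambrosio and Braides \cite{AB}. The approximation of $\alpha$ by rational vectors is in the spirit of Anosov and Katok \cite{AK}.

\subsection{Plan of the paper}
Section~\ref{S:2} fixes the notion of solution and proves a comparison inequality. Section~\ref{S:3} studies the effective flux of a periodic noise. Section~\ref{S:4} constructs large expansion shocks, and Section~\ref{S:5} turns them into approximate solutions of \eqref{e1.2}. Theorem~\ref{T:1} is proved in Section~\ref{S:6}. Theorem~\ref{T:2} is proved in Section~\ref{S:7}, which depends only on Section~\ref{S:2}. Appendix~\ref{S:A} proves that the effective flux is analytic.

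\section{Almost periodic solutions}\label{S:2}

We shall use the lemma of Crandall and Tartar \cite{CT}. For an integral preserving map $\cT$ defined on a sublattice of an $L^1$ space, the following are equivalent: $\cT$ preserves order; $\cT$ is nonexpansive;
\begin{equation}\label{e2.1}
\int(\cT w-\cT w')^+\le\int(w-w')^+\quad\text{for all }w,w'.
\end{equation}

Consider \eqref{e1.2} with Lipschitz flux, $g\in\AP^2(\R^N)$ and $u_0\in\AP(\R^N)$. For each path of $\beta$, the function $w=u-g\cdot\beta$ is the unique solution in $C([0,\infty);\AP(\R^N))$ of
\[
w(t)=e^{t\Delta}u_0+\int_0^te^{(t-r)\Delta}\big[\Delta g\cdot\beta-\div\bff(w+g\cdot\beta)\big](r)\,dr ,
\]
obtained by Picard iteration. The mean of $u$ is conserved. The difference of two solutions solves $z_t+\div(bz)=\Delta z$ with $b$ bounded, so order is preserved. Hence $u_0\mapsto u(t)$ extends to a nonexpansive map of $L^1(\bbG_N)$, and this defines the solution for all data. If (F1) holds and $u_0,g\in\AP^\infty(\R^N)$, then $u$ is continuous in time with values in every $\AP^k(\R^N)$.

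Any countable family of functions on $\bbG_N$ factors through a compact metrizable quotient group. So the non-separability of $L^1(\bbG_N)$ causes no problem of measurability.

In case (b) of Theorem~\ref{T:2} we follow \cite{Pa,EFM2} and regard $L^1(\bbT^P)$ as a closed subspace of $L^1(\bbG_1)$, with $\po_x$ acting as $\po=\sum\lambda_j\po_{y_j}$. Equation \eqref{e1.1} becomes a degenerate equation on $\bbT^P$ satisfying the hypotheses of Debussche, Hofmanov\'a and Vovelle \cite{DHV}. By \cite[Theorem 2.7]{DHV}, for random initial data with all moments finite it has a unique kinetic solution. This solution has continuous paths in every $L^p$ and satisfies
\[
\bbE\|u(t)-u'(t)\|_{L^1}\le\bbE\|u_0-u_0'\|_{L^1}.
\]
By \cite[Section 6]{DHV}, for smooth data it is the limit in $L^1(\Omega\times(0,T)\times\bbT^P)$, as $\nu\to0$, of the weak solutions obtained by adding $\nu\Delta_yu$ to the equation. These lie a.s.\ in $L^2_tH^1_y\cap L^\infty_tL^p_y$ for all $p<\infty$. We extend the solution map to $L^1$ by continuity.

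The next lemma compares a solution with an approximate solution driven by a slightly different noise. Put
\[
q(u,b)=\mathbf 1_{u>b}\,(\bff(u)-\bff(b)),
\]
which is $L$-Lipschitz in $b$.

\begin{lemma}\label{L:2.1}
Assume {\rm(F1)}, and let $u$ solve \eqref{e1.2} with $u_0,g\in\AP^\infty(\R^N)$. Let $u^*$ and $R$ be continuous adapted processes with values in $C^2(\bbG_N)$ and $C(\bbG_N)$, respectively, and let $g^*\in C(\bbG_N;\R^m)$. Suppose that
\[
du^*+\big(\div\bff(u^*)-\Delta u^*\big)\,dt=R\,dt+g^*\cdot d\beta .
\]
Let $\varphi\in C^2(\bbG_N;[0,1])$ and $r>0$. Then there is a martingale $\mathcal M$ with $\mathcal M_0=0$ such that, for all $T$,
\begin{multline*}
0\le\int(u_0-u^*(0))^+\,d\mm+\int_0^T\!\!\int\big[q(u,u^*)\cdot\nabla\varphi+(u-u^*)^+\Delta\varphi+\varphi|R|\big]\,d\mm\,dt\\
+\mathcal M_T+Tr\big(L^2+L\|\nabla\varphi\|_\infty+\|\Delta\varphi\|_\infty\big)+\frac Tr\|g-g^*\|^2_{L^2(\bbG_N)} .
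\end{multline*}
\end{lemma}

\begin{proof}
Take a convex $\Theta\in C^2(\R)$ with $\Theta=0$ on $(-\infty,0]$, $\Theta'=1$ on $[r,\infty)$ and $\Theta''\le2/r$. Let $z=u-u^*$ and $\phi=\bff(u)-\bff(u^*)$. Derivatives have mean zero on $\bbG_N$, so It\^o's formula and integration by parts give
\begin{multline*}
d\int\varphi\,\Theta(z)\,d\mm=\int\big[\Theta'(z)\phi\cdot\nabla\varphi+\Theta(z)\Delta\varphi-\varphi\,\Theta'(z)R\big]\,d\mm\,dt\\
+\int\varphi\,\Theta''(z)\big[\phi\cdot\nabla z-|\nabla z|^2+\tfrac12|g-g^*|^2\big]\,d\mm\,dt+d\mathcal M,
\end{multline*}
where $\mathcal M$ has a bounded integrand. We have $|\Theta'(z)\phi-q(u,u^*)|\le Lr$ and $0\le z^+-\Theta(z)\le r$. Where $\Theta''(z)\ne0$ we have $\phi\cdot\nabla z-|\nabla z|^2\le L^2r^2/4$. Integrate in time and use $\Theta\ge0$.
\end{proof}

\section{The periodic case}\label{S:3}

In Sections~\ref{S:3}--\ref{S:6} we assume (F1)--(F3). Let $Y$ be the quotient of $\R^N$ by a lattice of full rank, and let $\la\cdot\ra$ denote the average over $Y$. Let $g_0\ne0$ be an $\R^m$-valued trigonometric polynomial on $Y$ with $\la g_0\ra=0$. We extend $\beta$ to a two-sided Brownian motion.

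\begin{lemma}\label{L:3.1}
Let $b:\R\times Y\to\R^N$ be measurable with $|b|\le L$, and let $Q_{r,t}$, $r\le t$, be the solution operator of $z_t+\div(bz)=\Delta z$. There are $\kappa,C,C_1>0$, depending only on $Y$ and $L$, and a solution $\varrho$ on $\R\times Y$ with $0\le\varrho\le C_1$ and $\la\varrho\ra=1$, such that
\begin{align}
\|Q_{r,t}\phi-\la\phi\ra\varrho(t)\|_\infty&\le Ce^{-\kappa(t-r)}\|\phi\|_\infty,\label{e3.1}\\
\|Q_{r,t}\div H\|_\infty&\le C(t-r)^{-1/2}e^{-\kappa(t-r)}\|H\|_\infty.\label{e3.2}
\end{align}
\end{lemma}

\begin{proof}
For $t-r\le2$, Duhamel's formula gives \eqref{e3.2} and $\|Q_{r,t}\phi\|_\infty\le C\|\phi\|_\infty$. By Aronson's two-sided Gaussian bounds for equations with bounded drift \cite{Ar}, the kernel of $Q_{t,t+1}$ with respect to the normalized measure on $Y$ lies between constants $c_1>0$ and $C_1$. This operator preserves integrals. So it contracts the $L^1$ norm of functions of mean zero by the factor $1-c_1$, and it maps $L^1$ into $L^\infty$. This proves \eqref{e3.2}, and \eqref{e3.1} when $\la\phi\ra=0$. It follows that $\varrho(t)=\lim_{r\to-\infty}Q_{r,t}1$ exists. For general $\phi$, apply the estimate to $\phi-\la\phi\ra\varrho(r)$.
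\end{proof}

Define
\[
Z(t)=\int_{-\infty}^te^{(t-r)\Delta}g_0\cdot d\beta(r),\qquad
\cZ(t)=1+\sup_{r\le t}\frac{\|Z(r)\|_\infty}{1+t-r}.
\]
The process $Z$ is a stationary Ornstein--Uhlenbeck process in a finite-dimensional space of trigonometric polynomials. Hence $\cZ$ is stationary with finite moments of all orders. Also $\cZ(r)\le(1+t-r)\cZ(t)$ for $r\le t$.

\begin{lemma}\label{L:3.2}
For $(a,s)\in\R^2$ the equation
\[
dv+\div\bff(v)\,dt=\Delta v\,dt+s\,g_0\cdot d\beta\quad\text{on }\R\times Y
\]
has a solution $v(t,y;a,s)$ with $\la v\ra=a$ which is a stationary function of the increments of $\beta$ before time $t$. It is smooth in $(y,a,s)$. The function $v-a$ and each of its derivatives in $(y,a,s)$ is bounded by $C\cZ(t)^k$ for some $C$ and $k$, uniformly in $(y,a)$ and locally uniformly in $s$.
\end{lemma}

\begin{proof}
Put $\zeta=a+sZ$. Let $w_n$ solve $\po_tw+\div\bff(\zeta+w)=\Delta w$ with $w_n(-n)=0$. It has mean zero and is smooth in $(y,a,s)$. Write
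\[
\bff(\zeta+w_n)=bw_n+\big(\bff(\zeta)-\bff(a)\big)+\bff(a),\qquad|b|\le L .
\]
Then \eqref{e3.2} gives $\|w_n(t)\|_\infty\le C|s|\cZ(t)$.

If $\po^\gamma$ is a derivative in $(y,a,s)$, then $z=\po^\gamma w_n$ vanishes at time $-n$ and solves
\[
z_t+\div(\bff'(\zeta+w_n)z)-\Delta z=-\div H_\gamma .
\]
Here $H_\gamma$ is a polynomial in derivatives of $\zeta$ and lower order derivatives of $w_n$. Its coefficients are derivatives of $\bff$, which are bounded by (F1). By induction, \eqref{e3.2} bounds every $\po^\gamma w_n$ by $C\cZ(t)^k$, uniformly in $n$.

Finally, for $t\geq -n$ and any real $n'>n$, the difference $w_{n'}-w_n$ has mean zero and solves a homogeneous equation as in Lemma~\ref{L:3.1}. So $w_n$ converges exponentially fast as $n\to\infty$. We take $v=\zeta+\lim w_n$.
\end{proof}

Fix $C_0$ with $\bbE\|v(t,\cdot\,;a,s)-a\|_\infty\le C_0$ for all $a$ and $|s|\le2$. The \emph{effective flux} is the smooth map
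\[
F(a,s)=\bbE\la\bff(v(0,\cdot\,;a,s))\ra .
\]
It is even in $s$, because $-\beta$ has the law of $\beta$. It satisfies $F(a,0)=\bff(a)$ and
\begin{equation}\label{e3.3}
|F(a,s)-\bff(a)|\le LC_0\qquad(|s|\le2).
\end{equation}

\begin{proposition}\label{P:3.1}
On the half plane $\{s>0\}$ the following hold.
\begin{enumerate}
\item[(i)] $F$ is real analytic.
\item[(ii)] The image of $F$ lies in no two-dimensional affine plane.
\item[(iii)] $F$ is constant on no arc, and $DF$ has rank two at some point.
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion (i) is proved in Appendix~\ref{S:A}. Assertion (ii) follows from (F2) on letting $s\to0$.

For (iii), note that $\po_av$ has mean one and solves the equation of Lemma~\ref{L:3.1} with $b=\bff'(v)$. By \eqref{e3.1} it equals $\varrho\ge0$. Hence
\[
\po_aF_2=\bbE\la f_2'(v)\varrho\ra\ge\inf f_2'>0 .
\]
So every level set of $F_2$ is a graph $a=a(s)$, $s\in\R$, where $a(\cdot)$ is smooth, even, and analytic for $s>0$.

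Suppose that $F$ is constant on an arc, or that $DF$ has rank one throughout the half plane. Then, for one of these graphs, $F(a(s),s)$ is constant on an interval of positive $s$. By (i) it is constant for all $s\ge0$. Differentiating twice at $s=0$ gives, with $a_0=a(0)$,
\[
a''(0)\,\bff'(a_0)+\po_s^2F(a_0,0)=0 .
\]
At $s=0$ we have $v=a_0$ and $\la\po_s^2v\ra=0$, so $\po_s^2F(a_0,0)=\bff''(a_0)\,\bbE\la(\po_sv)^2\ra$. The stationary process $\po_sv$ solves a linear equation with noise $g_0\cdot d\beta$, so it does not vanish. Thus $\bff''(a_0)$ is parallel to $\bff'(a_0)$, contrary to (F2).
\end{proof}

\section{Expansion shocks}\label{S:4}

This section is deterministic and uses only the conclusions of Proposition~\ref{P:3.1}. Let $D$ be a bounded open rectangle whose closure lies in $\{s>0\}$. In the application $D$ is very long in the direction of $a$ and very thin in the direction of $s$. We prove that \emph{any} two states in $D$ which satisfy the Rankine--Hugoniot condition are joined by a smooth, almost steady layer with values in $D$.

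\begin{proposition}\label{P:4.1}
Let $p_\pm\in D$ satisfy $F_1(p_-)=F_1(p_+)$, and let $\eta>0$. There is a smooth map $p:\R\times\bbT^{N-1}\to D$ such that $p(X)=p_\pm$ for $\pm X_1\ge\eta$ and
\[
\int_{\R\times\bbT^{N-1}}|\div F(p)|\,dX<\eta .
\]
\end{proposition}

For a $BV$ map $p$ with values in $D$, write $Dp=\nabla p\,dX+D^sp$, with $D^sp$ singular, and put
\[
\cE(p,O)=\int_O\Big|\sum_{i=1}^NDF_i(p)\cdot\nabla_ip\Big|\,dX+|D^sp|(O).
\]
Under dilations $\cE$ scales like an $(N-1)$-dimensional area. For a unit vector $e$, the \emph{step} $(p_-,p_+,e)$ is the map equal to $p_\pm$ where $\pm X\cdot e>0$. Let $B$ be the open unit ball and $\omega_{N-1}$ the area of its equatorial disc. Define
\[
\gamma(p_-,p_+,e)=\omega_{N-1}^{-1}\inf\cE(p,B),
\]
where the infimum is over all $p\in BV(B;D)$ which agree with the step outside a compact subset of $B$. We extend $\gamma$ to $e\in\R^N$ by positive homogeneity of degree one. Clearly
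\begin{equation}\label{e4.1}
0\le\gamma(p_-,p_+,e)=\gamma(p_+,p_-,-e)\le|p_+-p_-|\,|e| .
\end{equation}

We shall repeatedly use the following \emph{replacement rule}. A face of $p$ of type $(p_-,p_+,e)$ is a bounded, relatively open piece of a hyperplane such that, near each of its points, $p$ coincides with this step centred at the point. Suppose that $p$ has finitely many disjoint faces. By Vitali's theorem, all but an arbitrarily small part of their area is covered by finitely many disjoint, arbitrarily small balls, centred on the faces, in which $p$ is a step. In each ball insert a rescaled near-minimizer for $\gamma$. This creates no jump on the boundary of the ball. So, up to an arbitrarily small error, each face may be counted in $\cE$ with weight $\gamma(p_-,p_+,e)$ per unit area.

\begin{lemma}\label{L:4.1}
Let $p_\pm,p_0\in D$ and $e,e',e''\in\R^N$.
\begin{enumerate}
\item[(i)] If $c:[0,1]\to D$ is a $C^1$ path from $p_-$ to $p_+$, then $\gamma(p_-,p_+,e)$ is at most the total variation of $e\cdot F(c(\cdot))$.
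\item[(ii)] $\gamma(p_-,p_+,e)\le\gamma(p_-,p_0,e)+\gamma(p_0,p_+,e)$.
\item[(iii)] $\gamma(p_-,p_+,e'+e'')\le\gamma(p_-,p_+,e')+\gamma(p_-,p_+,e'')$.
\end{enumerate}
In particular, $\gamma$ is continuous.
\end{lemma}

\begin{proof}
In (iii) put $e=e'+e''$. We may assume that $e'$ and $e''$ are linearly independent, since otherwise (iii) follows from homogeneity and $\gamma\ge0$. In all cases we may assume $|e|=1$.

Fix $\rho<1$. We modify the step $(p_-,p_+,e)$ only inside $\rho B$, and only within distance $O(h)$ of the hyperplane $e^\perp$. The jump created on the sphere $\po(\rho B)$ costs $O(h)$, and the jump outside $\rho B$ costs $O(1-\rho)$. We let $h\to0$ and then $\rho\to1$, so only the cost inside $\rho B$ matters.

For (i), take $p=c(X\cdot e/h)$ in the layer $0<X\cdot e<h$. For (ii), take $p=p_0$ in this layer and apply the replacement rule to its two faces. For (iii), take $p=p_+$ on the staircase
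\[
\Sigma_h=\big\{X:\lfloor e'\cdot X/h\rfloor+\lfloor e''\cdot X/h\rfloor\ge0\big\}
\]
and $p=p_-$ off it. Its faces have inner normals $e'/|e'|$ and $e''/|e''|$. As $h\to0$, the measure $D\mathbf 1_{\Sigma_h}$ converges to $e$ times the area measure on $e^\perp$. By linear independence, the areas of the two families of faces in $\rho B$ converge to $|e'|\,\omega_{N-1}\rho^{N-1}$ and $|e''|\,\omega_{N-1}\rho^{N-1}$. The replacement rule gives (iii).

Continuity follows from (ii), (iii) and \eqref{e4.1}.
\end{proof}

\begin{definition}\label{D:4.1}
A pair $(p,p')$ of points of $D$ is \emph{good} if
\[
\gamma(p,p',e)\le\big|e\cdot\big(F(p')-F(p)\big)\big|\quad\text{for all }e\in\R^N .
\]
A subset of $D$ is good if every pair of its points is good.
\end{definition}

The set of good pairs is symmetric and closed in $D\times D$. Closures below are taken in $D$.

\begin{lemma}\label{L:4.2}
Every $p_0\in D$ at which $DF$ has rank two has a good neighbourhood.
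\end{lemma}

\begin{proof}
Let $\Pi$ be the range of $DF(p_0)$, and write $e=e^\top+e^\perp$ with $e^\top\in\Pi$ and $e^\perp\in\Pi^\perp$. Near $p_0$ we may use $z=(F(p)-F(p_0))^\top$ as a coordinate. Then
\[
F=F(p_0)+z+n(z),\qquad n(z)\in\Pi^\perp,\quad n(0)=0,
\]
and $|Dn|\le\frac14$ on some disc $\{|z|<4r\}$ of $\Pi$. Let $p,p'$ have coordinates in $\{|z|<r\}$, and put $d=F(p')-F(p)$.

Suppose first that $|e^\perp|<|e^\top|$. Define
\[
\Gamma(z)=z+\big(e^\perp\cdot n(z)\big)\,\frac{e^\top}{|e^\top|^2},
\qquad\text{so that}\qquad e^\top\cdot\Gamma(z)=e\cdot(F-F(p_0)).
\]
The map $\Gamma-\mathrm{id}$ vanishes at $0$ and has Lipschitz constant at most $\frac14$. So $\Gamma$ is a diffeomorphism of $\{|z|<4r\}$ onto a set containing $\{|z|<3r\}$, and it sends the coordinates of $p$ and $p'$ into the latter disc. The preimage of the segment between these two images is a path from $p$ to $p'$ along which $e\cdot F$ is affine. Lemma~\ref{L:4.1}(i) gives $\gamma(p,p',e)\le|e\cdot d|$.

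For general $e$, choose $e_*\in\Pi$ orthogonal to $d$, and so long that both $e+e_*$ and $-e_*$ fall under the first case. Lemma~\ref{L:4.1}(iii) gives $\gamma(p,p',e)\le|(e+e_*)\cdot d|+|e_*\cdot d|=|e\cdot d|$.
\end{proof}

The next lemma is where three dimensions are needed.

\begin{lemma}\label{L:4.3}
Let $O,O'\subset D$ be good open sets, and suppose that $F$ takes at least two values on $\overline O\cap\overline{O'}$. Then $O\cup O'$ is good.
\end{lemma}

\begin{proof}
Take $p_1,p_2\in\overline O\cap\overline{O'}$ with $F(p_1)\ne F(p_2)$. Consider the pairs $(p,p')$ for which $F(p),F(p'),F(p_1),F(p_2)$ are affinely dependent. They form the zero set of an analytic function on $\{s>0\}^2$, which is not identically zero by Proposition~\ref{P:3.1}(ii). So they are nowhere dense. It is therefore enough to treat $(p,p')\in O\times O'$ for which
\[
d=F(p')-F(p),\qquad d_1=F(p_1)-F(p),\qquad d_2=F(p_2)-F(p)
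\]
are linearly independent.

The pairs $(p,p_i)$ and $(p_i,p')$ are good. If $e\perp d_i$, Lemma~\ref{L:4.1}(ii) therefore gives
\[
\gamma(p,p',e)\le|e\cdot d_i|+|e\cdot(d-d_i)|=|e\cdot d| .
\]
For arbitrary $e$, choose $e''$ with $e''\cdot d=e''\cdot d_2=0$ and $e''\cdot d_1=e\cdot d_1$. Then $e'=e-e''$ is orthogonal to $d_1$. By Lemma~\ref{L:4.1}(iii),
\[
\gamma(p,p',e)\le|e'\cdot d|+|e''\cdot d|=|e\cdot d| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:4.1}]
{\em Step \#1: $D$ is good.} Since $F$ is constant on no arc, Lemma~\ref{L:4.3} shows that the union of two overlapping good open sets is good. By chaining, a connected open set is good as soon as each of its points has a good neighbourhood.

Let $\mathcal C\subset D$ be the set where $DF$ has rank less than two. By Proposition~\ref{P:3.1} it is the zero set of a nonzero real analytic function of two variables. Such a set is an embedded one-dimensional analytic manifold outside a closed discrete set $\mathcal C_0$ (\L ojasiewicz's structure theorem, see \cite{KP}).

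Points outside $\mathcal C$ have good neighbourhoods by Lemma~\ref{L:4.2}. A point of $\mathcal C\setminus\mathcal C_0$ has a neighbourhood which $\mathcal C$ cuts, along an arc, into two connected open halves. Each half avoids $\mathcal C$, so it is good. As $F$ is not constant on the arc, Lemma~\ref{L:4.3} shows that the union of the halves is good, and hence so is its closure. Thus every point of the connected open set $D\setminus\mathcal C_0$ has a good neighbourhood. This set is therefore good, and so is its closure $D$.

{\em Step \#2: the layer.} By Step \#1, $\gamma(p_-,p_+,e_1)=0$. Apply the replacement rule to the step $(p_-,p_+,e_1)$ on $\R\times\bbT^{N-1}$. We obtain a $BV$ map $\bar p$, equal to $p_\pm$ for $\pm X_1\ge\eta/2$, with $\cE(\bar p,\R\times\bbT^{N-1})$ as small as we like.

Its mollifications $p^h$ take values in the convex set $D$. As $h\to0$, $DF(p^h)\to DF(\bar p)$ boundedly almost everywhere, and the mollifications of $\nabla\bar p$ converge in $L^1$. Hence
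\[
\limsup_{h\to0}\int|\div F(p^h)|\,dX\le\big(1+\sup_D|DF|\big)\,\cE(\bar p,\R\times\bbT^{N-1}).
\]
We take $p=p^h$ with $h$ small.
\end{proof}

\section{Approximate solutions}\label{S:5}

Say that a noise $g\in\AP^\infty(\R^N)$ has property $(P_K)$ if, for every trigonometric polynomial $u_0$, the solution of \eqref{e1.2} satisfies
\[
\limsup_{T\to\infty}\frac1T\int_0^T\bbE\,\mm\{|u(t)|\le K\}\,dt\le\frac1K .
\]
In this section we show that all noises close to a suitable modulation $S(\ve x)g_0(x)$ of $g_0$ have this property. The objects $E$, $\chi$ and $\pi$ below are needed only for $\cX_{qp}$. On a first reading one may take $E=\ve I$, $\chi=1$, and for $\pi$ the natural projection of $\bbG_N$ onto $Y$.

\begin{proposition}\label{P:5.1}
Let $Y$ and $g_0$ be as in Section~\ref{S:3}, let $K\ge1$ and let $0<\delta<1/2$. There are a real trigonometric polynomial $S$ on $\bbT^N$ with $|S-1|<\delta$, and $\ve_0>0$, such that the following holds for $0<\ve<\ve_0$. Suppose we are given
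\begin{enumerate}
\item[(i)] a matrix $E$ with $|E-\ve I|<\ve^2$, and the homomorphism $X:\bbG_N\to\bbT^N$ which extends $x\mapsto Ex$;
\item[(ii)] a function $\chi\in C^2(\bbG_N;[0,1])$ with $|\nabla\chi|+|\Delta\chi|<1$, equal to $1$ on an open set $O$ with $\mm(O)>1-\ve^2$;
\item[(iii)] a continuous map $\pi$ from an open neighbourhood of the support of $\chi$ into $Y$ such that, at each $z$ in this neighbourhood, $\pi(z+x)=\pi(z)+x$ for all small $x\in\R^N$.
\end{enumerate}
Then every noise $g\in\AP^\infty(\R^N)$ with
\begin{equation}\label{e5.1}
\|g-\chi\,S(X)\,g_0(\pi)\|_{L^2(\bbG_N)}<\ve^2
\end{equation}
has property $(P_K)$.
\end{proposition}

\begin{proof}
{\em Step \#1: the two states.} With $C_0$ and $C_1$ from Section~\ref{S:3}, put
\[
C_*=8LC_0+4C_1+1,\qquad M=\max_{|a|\le K}F_1(a,1)+2KC_*,\qquad\eta=\frac1{16K}.
\]
By (F3) and \eqref{e3.3}, $F_1(a,1)\to+\infty$ as $|a|\to\infty$. Let $a_-<-K$ and $a_+>K$ be the points closest to $0$, on each side, at which $F_1(\cdot,1)=M$. Then $F_1(\cdot,1)\le M$ on $[a_-,a_+]$. For $\xi\in\R$, let $\tilde\xi$ be the nearest point of $[a_-,a_+]$. By \eqref{e3.3},
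\begin{equation}\label{e5.2}
f_1(\tilde\xi)-f_1(a_-)\le2LC_0-2KC_*\mathbf 1_{|\xi|\le K}.
\end{equation}
Directly from the definition of $q$,
\begin{equation}\label{e5.3}
q(\xi,a_-)-q(\xi,a_+)=\bff(\tilde\xi)-\bff(a_-).
\end{equation}

{\em Step \#2: the profiles and the weights.} Apply Proposition~\ref{P:4.1} with $D=(a_--1,a_++1)\times(1-\delta,1+\delta)$ and $p_\pm=(a_\pm,1)$. Call the resulting map $(\bar U,\bar S)$.

Let $U^0\in C^\infty(\bbT^N)$ agree with $\bar U$ for $|X_1|\le\frac12-\eta$, and put $U^1=U^0(\cdot+e_1/2)$. Extend $\bar S$ from $\{|X_1|\le\frac14\}$ with period $\frac12$ in $X_1$. The extension is smooth and agrees with $\bar S$ for $|X_1|\le\frac12-\eta$. Let $S$ be a Fej\'er mean of it. Then $S$ has period $\frac12$ in $X_1$, satisfies $|S-1|<\delta$, and can be taken as close to the extension in $C^1$ as we wish.

Choose a smooth $\varphi:\bbT\to[0,1]$ such that
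\begin{itemize}
\item $\varphi=1$ on $[-\eta,\eta]$ and $\varphi(\sigma)+\varphi(\sigma+\frac12)=1$ for all $\sigma$;
\item $\varphi'\ge0$ on $[-\frac12,0]$ and $\varphi'\ge1$ on $[-\frac12+2\eta,-2\eta]$.
\end{itemize}
Then $\int_\bbT|\varphi'|=2$, and $\{|\varphi'|<1\}$ has length at most $8\eta$. Put $\varphi^j(X)=\varphi(X_1+j/2)$ for $j=0,1$. The weight $\varphi^0$ is supported in $\{|X_1|\le\frac12-\eta\}$. So we can fix $S$ such that
\begin{equation}\label{e5.4}
\int_{\bbT^N}\varphi^j\,|\div F(U^j,S)|\,dX<1,\qquad j=0,1 .
\end{equation}
Wherever $\varphi'(X_1)\ne0$, the index $j$ whose weight is increasing has $U^j=a_-$, and the other has $U^j=a_+$. By \eqref{e5.3},
\begin{equation}\label{e5.5}
\sum_{j=0,1}q(\xi,U^j)\,\po_{X_1}\varphi^j=|\varphi'(X_1)|\,\big(\bff(\tilde\xi)-\bff(a_-)\big).
\end{equation}

{\em Step \#3: the correctors.} Fix $j$ and omit it from the notation. On $\R\times Y\times\bbT^N$ put
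\[
V(t,y,X)=v(t,y;U(X),S(X)),\qquad H=\div_X\bff(V)-2\nabla_X\cdot\nabla_yV .
\]
For each $X$, the process $\la H(t,\cdot,X)\ra$ is stationary and ergodic, with expectation $\div F(U,S)(X)$. Let $Q_{r,t}$ correspond to the drift $b=\bff'(V(\cdot,\cdot,X))$. For $\tau\in(0,1)$ define
\[
W(t)=-\int_{-\infty}^te^{-\tau(t-r)}Q_{r,t}H(r)\,dr ,
\]
so that
\begin{equation}\label{e5.6}
\po_tW+\div_y(\bff'(V)W)-\Delta_yW+H=-\tau W .
\end{equation}
Differentiating this equation and arguing as in Lemma~\ref{L:3.2}, we see that $W$ and each of its derivatives in $(y,X)$ is bounded by $C_\tau\cZ(t)^k$. By \eqref{e3.1},
\[
\tau\,\bbE\|W(t,\cdot,X)\|_\infty\le C_1\,\bbE\Big|\tau\int_0^\infty e^{-\tau r}\la H(t-r,\cdot,X)\ra\,dr\Big|+C\tau ,
\]
with $C$ independent of $\tau$. By the mean ergodic theorem, the right side tends to $C_1|\div F(U,S)(X)|$ as $\tau\to0$, boundedly in $X$. In view of \eqref{e5.4}, we can fix $\tau$ such that
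\begin{equation}\label{e5.7}
\int_{\bbT^N}\varphi^j\,\tau\,\bbE\|W^j(t,\cdot,X)\|_\infty\,dX\le2C_1,\qquad j=0,1 .
\end{equation}

{\em Step \#4: the residuals.} From now on, the constants in $O(\cdot)$ depend on the objects fixed so far, but not on $\ve,E,\chi,\pi,g,u_0$ or $t$. On $\bbG_N$ define
\[
u^j(t)=\chi\,(V^j+\ve W^j)(t,\pi,X).
\]
This process is as in Lemma~\ref{L:2.1}, with $g^*=\chi S(X)g_0(\pi)$ and some residual $R^j$. On functions of $(\pi,X)$ the gradient acts as $\nabla_y+E^\top\nabla_X$, and $E^\top=\ve I+O(\ve^2)$. On the set $O$ we expand in $\ve$. The terms of order zero cancel by the equation for $v$, and the terms of order one are the left side of \eqref{e5.6}. Hence
\[
R^j=-\ve\tau W^j+O(\ve^2\cZ^k)\ \text{ on }O,\qquad R^j=O(\cZ^k)\ \text{ off }O .
\]
Since $E$ is invertible, $X$ is onto and sends $\mm$ to Lebesgue measure. Using \eqref{e5.7} and $\mm(O)>1-\ve^2$, we obtain
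\begin{align}
\bbE\int\varphi^j|R^j|\,d\mm&\le2C_1\ve+O(\ve^2),\label{e5.8}\\
\bbE\int|\varphi'(X_1)|\,|u^j-U^j(X)|\,d\mm&\le2C_0+O(\ve).\label{e5.9}
\end{align}

{\em Step \#5: comparison.} Apply Lemma~\ref{L:2.1} to $u^*=u^j$, with weight $\varphi^j(X)$ and $r=\ve^2$. Sum over $j$ and take expectations. By \eqref{e5.1}, the last two terms in the lemma contribute $T\,O(\ve^2)$. Since $\varphi^0+\varphi^1=1$,
\[
\Big|\sum_j(u-u^j)^+\Delta\varphi^j\Big|\le|\Delta\varphi^0|\,|u^0-u^1|=O(\ve^2\cZ^k).
\]
In the flux term, replace $u^j$ by $U^j(X)$. By \eqref{e5.9} this changes the expected integral over $\bbG_N$ by at most $4LC_0\ve+O(\ve^2)$. By \eqref{e5.5} and \eqref{e5.2},
\begin{align*}
\sum_jq(u,U^j)\cdot\nabla\varphi^j&=|\varphi'(X_1)|\,\big(\bff(\tilde u)-\bff(a_-)\big)\cdot E^\top e_1\\
&\le\ve\,|\varphi'(X_1)|\big(2LC_0-2KC_*\mathbf 1_{|u|\le K}\big)+O(\ve^2).
\end{align*}
None of these bounds involves the size of $u$. Together with \eqref{e5.8} they give
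\begin{multline*}
2KC_*\ve\int_0^T\bbE\int|\varphi'(X_1)|\,\mathbf 1_{|u|\le K}\,d\mm\,dt\\
\le\sum_j\bbE\|u_0-u^j(0)\|_{L^1(\bbG_N)}+T\ve\big(8LC_0+4C_1+O(\ve)\big).
\end{multline*}
Choose $\ve_0<1$ so that the last bracket is at most $C_*$ for $\ve<\ve_0$. Divide by $2KC_*\ve T$ and let $T\to\infty$. Since $\mm\{|\varphi'(X_1)|<1\}\le8\eta$, the upper limit in $(P_K)$ is at most $\frac1{2K}+8\eta=\frac1K$.
\end{proof}

\section{Asymptotic behavior}\label{S:6}

In this section we prove Theorem~\ref{T:1}. We first show that each property $(P_K)$ is generic.

\begin{proposition}\label{P:6.1}
For every $K\ge1$, the noises with property $(P_K)$ form a residual subset of $\cX_{lp}$, and also of $\cX_{qp}$.
\end{proposition}

\begin{proof}
{\em Step \#1: the limit-periodic class.} The nonzero trigonometric polynomials $g_0$ with frequencies in $\cO\cap\Q^N$ are dense in $\cX_{lp}$, and each is periodic with mean zero. Given $g_0$ and $\delta$, apply Proposition~\ref{P:5.1} with $\ve$ rational, $E=\ve I$, $\chi=1$ and the natural projection $\pi$. For small $\ve$, the function $S(\ve x)g_0(x)$ belongs to $\cX_{lp}$, and it lies within $\delta\|g_0\|_\infty$ of $g_0$. Every noise in the ball of radius $\ve^2$ around it has $(P_K)$. So $(P_K)$ holds on a dense open set.

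{\em Step \#2: the quasi-periodic class, rational approximation.} Start from one of the pairs $(\alpha,h)$ whose closure defines $\cX_{qp}$. Move $\alpha$ slightly to $\alpha_0=\mathbf p/q$, where $(\mathbf p,q)\in\Z^{N+1}$ is primitive and $q>0$ is large. For the finitely many frequencies $(n,l)$ of $h$, the vectors $n+l\alpha_0$ still lie in $\cO$, and they are distinct once $q>2\max|l|$. Thus $g_0(x)=h(x,\alpha_0\cdot x)$ is nonzero and has mean zero.

Write the points of $\bbT^{N+1}$ as $(x,z)$, and let $\vartheta=qz-\mathbf p\cdot x\in\bbT$. The kernel $Y$ of $\vartheta$ is a connected torus. We identify it with the quotient of $\R^N$ by a lattice through $x\mapsto(x,\alpha_0\cdot x)$, so that $g_0=h|_Y$. On $\{\vartheta\ne\frac12\}$ define
\[
\pi(x,z)=(x,z-\tilde\vartheta/q)\in Y,
\]
where $\tilde\vartheta\in(-\frac12,\frac12)$ represents $\vartheta$. For \emph{any} $\alpha'\in\R^N$ and small $y\in\R^N$, a displacement by $(y,\alpha'\cdot y)$ moves $\tilde\vartheta$ by $q(\alpha'-\alpha_0)\cdot y$. It therefore moves $\pi$ by $(y,\alpha_0\cdot y)$.

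Given $\delta$, take $S$ and $\ve_0$ from Proposition~\ref{P:5.1}. Fix $\ve<\ve_0$ so small that the frequencies of $g_0$ stay in $\cO$ when shifted by at most $\ve(1+2\max|k|)$, where $k$ runs over the frequencies of $S$.

{\em Step \#3: the perturbed noise.} With $\mathsf F_J$ the Fej\'er kernel of order $J$, put
\[
h'(x,z)=\int_{-1/2}^{1/2}\mathsf F_J(\vartheta-\sigma)\,h(x,z-\sigma/q)\,d\sigma .
\]
This is a real trigonometric polynomial with frequencies $(n,l)+i(-\mathbf p,q)$, $i\in\Z$, $|i|\le J$. It satisfies $\|h'-h\|_\infty\le\|\po_zh\|_\infty/q$, and $h'\to h\circ\pi$ boundedly almost everywhere as $J\to\infty$. Let $\chi=\chi_0(\vartheta)$, where $\chi_0\in C^\infty(\bbT;[0,1])$ vanishes near $\frac12$ and equals $1$ on an open arc of length greater than $1-\ve^2$. Taking $J$ large and the arc long enough, we obtain
\[
\|h'-\chi\,h\circ\pi\|_{L^2(\bbT^{N+1})}<\ve^2/2 .
\]

Next choose $\alpha_1\in\R^N$ whose components, together with $1$, are rationally independent. Take it so close to $\alpha_0$ that $\rho=q|\alpha_1-\alpha_0|$ satisfies
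\[
J\rho<\ve,\qquad\rho\|\chi_0'\|_\infty+\rho^2\|\chi_0''\|_\infty<1 .
\]
By Kronecker's theorem $\Z^N+\alpha_1\Z$ is dense in $\R^N$. So there are $(n^i,l^i)\in\Z^{N+1}$, $1\le i\le N$, such that the matrix $E(\alpha_1)$ with rows $n^i+l^i\alpha_1$ satisfies $|E(\alpha_1)-\ve I|<\ve^2$. Put $X_i=n^i\cdot x+l^iz$ and $h_1=S(X)h'$. By the choice of $\ve$ we have $(\alpha_1,h_1)\in\cX_{qp}$, and
\[
\|h_1-\chi\,S(X)\,g_0(\pi)\|_{L^2(\bbT^{N+1})}<\ve^2 .
\]
For $q$ large and $\delta$ small, $(\alpha_1,h_1)$ is as close to $(\alpha,h)$ as we wish.

All the strict inequalities above persist for $(\alpha_2,h_2)$ in a neighbourhood of $(\alpha_1,h_1)$. If $\alpha_2\notin\Q^N$, the map $x\mapsto(x,\alpha_2\cdot x)$ has dense image. It then extends to a measure preserving homomorphism of $\bbG_N$ onto $\bbT^{N+1}$. The pull-backs of $X$, $\chi$, $\pi$ and $h_2$ satisfy the hypotheses of Proposition~\ref{P:5.1}.

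Hence $(P_K)$ holds at all points with $\alpha\notin\Q^N$ of a dense open subset of $\cX_{qp}$. Each of the countably many sets $\{\alpha=\alpha_*\}$, $\alpha_*\in\Q^N$, is closed and nowhere dense in $\cX_{qp}$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1}]
By Proposition~\ref{P:6.1} and Baire's theorem, there is a dense $G_\delta$ set of noises which have $(P_K)$ for every $K\in\N$. Fix such a noise and put
\[
\Psi(u)=\int_{\bbG_N}\frac{d\mm}{1+|u|} .
\]
This function is $1$-Lipschitz on $L^1(\bbG_N)$, takes values in $(0,1]$, and satisfies
\[
\frac{\mm\{|u|\le K\}}{1+K}\le\Psi(u)\le\mm\{|u|\le K\}+\frac1K .
\]
The upper bound gives $T^{-1}\int_0^TP_t\Psi(u_0)\,dt\to0$ for every trigonometric polynomial $u_0$. By the $L^1$ contraction this extends to every $u_0\in L^1(\bbG_N)$. The lower bound then gives \eqref{e1.3}. If $\mu$ were invariant, dominated convergence would give $\int\Psi\,d\mu=0$, which is impossible because $\Psi>0$.
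\end{proof}

\section{Existence of invariant measures}\label{S:7}

In this section we prove Theorem~\ref{T:2}. For a non-discrete frequency group, regularity in $x$ gives no compactness in $L^1(\bbG_N)$, so the Krylov--Bogolyubov method is not available. The following lemma shows that a bound in $L^1$ is enough.

\begin{lemma}\label{L:7.1}
Let $(\Xi,\mu)$ be a standard probability space, and let $(\cT_t)_{t\ge0}$ be a semigroup of maps of $L^1(\Xi)$ which preserve order and integral. Suppose that $w_t=\cT_tw_0$ is continuous in $t$ and that, for some $T_n\to\infty$,
\[
\sup_n\frac1{T_n}\int_0^{T_n}\|w_t\|_{L^1}\,dt<\infty .
\]
Then the maps $\cT_t$ have a common fixed point. If moreover the functions $(t,z)\mapsto w_{tT_n}(z)$ are uniformly integrable on $(0,1)\times\Xi$, then there are common fixed points $w'$, $w''$ with $\int w'\le\int w_0\le\int w''$.
\end{lemma}

\begin{proof}
Along a subsequence, the functions $w_{tT_n}(z)$ generate a Young measure. Averaging it in $t$, we obtain probabilities $\nu_z$ on $\R$ with $\iint|\xi|\,d\nu_z\,d\mu<\infty$ and
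\[
\frac1{T_n}\int_0^{T_n}\!\!\int\psi(z,w_t(z))\,d\mu\,dt\to\iint\psi(z,\xi)\,d\nu_z(\xi)\,d\mu(z).
\]
This holds for every Carath\'eodory function $\psi$ bounded by an integrable function of $z$.

Fix $\theta\in(0,1)$, put $\ell(\xi)=\theta\xi^++(1-\theta)\xi^-$, and define
\[
\Lambda(w)=\iint\ell(\xi-w(z))\,d\nu_z(\xi)\,d\mu(z),\qquad w\in L^1(\Xi).
\]
By \eqref{e2.1}, $\int\ell(w_{t+s}-\cT_sw)\le\int\ell(w_t-w)$. Take $\psi=\ell(\xi-\cT_sw)-\ell(\xi-w)$, which is bounded by $|\cT_sw-w|$. Since $\ell\ge0$, we get
\[
\Lambda(\cT_sw)-\Lambda(w)\le\lim_{n\to\infty}\frac1{T_n}\int_0^s\!\!\int\ell(w_t-\cT_sw)\,d\mu\,dt=0 .
\]
So $\cT_s$ maps minimizers of $\Lambda$ to minimizers.

The minimizers are exactly the functions $w$ such that $w(z)$ is a $\theta$-quantile of $\nu_z$ for almost every $z$. They are integrable by Markov's inequality. Let $w^\theta$ be the largest one. Then $\cT_sw^\theta\le w^\theta$. The two sides have the same integral, so $\cT_sw^\theta=w^\theta$.

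In the uniformly integrable case we may also take $\psi=\xi$. This gives
\[
\int_0^1\!\!\int w^\theta\,d\mu\,d\theta=\iint\xi\,d\nu_z\,d\mu=\int w_0\,d\mu ,
\]
and the last assertion follows.
\end{proof}

The dimension enters only through the next estimate.

\begin{proposition}\label{P:7.1}
Under the hypotheses of Theorem~\ref{T:2}, the solution with constant initial datum $a$ satisfies
\[
\int_0^n\bbE\int f(u(t))\,d\mm\,dt\le C(a)\,n,\qquad n\in\N .
\]
\end{proposition}

\begin{proof}
Consider
\[
du+\po f(u)\,dt=\big(\po^2A(u)+\nu\Delta u\big)\,dt+\po G\cdot d\beta,\qquad u(0)=a .
\]
In case (b) this is the viscous approximation on $\bbT^P$, with $0<\nu\le1$. In case (a) it is the equation itself, if we put $\nu=1$, $\Delta=\po^2$ and replace $A$ by $0$. Let $h$ solve the linear heat equation
\[
dh=\big(\nu\Delta h+\po A(u)-f(u)\big)\,dt+G\cdot d\beta,\qquad h(0)=0 .
\]
By uniqueness for the heat equation, $u=a+\po h$.

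For $t\in[n,n+1]$ put $V=G\cdot(\beta(t)-\beta(n))$ and $k=h-V$. Then $u=(a+\po V)+\po k$. Writing the increments of $A$ and $f$ by means of difference quotients $\bar a\ge0$ and $\bar b$, we find
\[
k_t-\nu\Delta k-\po(\bar a\,\po k)+\bar b\,\po k=\nu\Delta V+\po A(a+\po V)-f(a+\po V).
\]
The right side is bounded by $C(a)(1+|\beta(t)-\beta(n)|)^{p_0}$ for some $p_0$, uniformly in $\nu$. The equation is uniformly parabolic, and $\bar a$ is bounded. The drift $\bar b$ is bounded in case (a), and lies in $L^\infty_tL^p_y$ for all $p<\infty$ in case (b). So the weak maximum principle \cite[Chapter III]{LSU} applies to almost every path, and gives
\[
\operatorname{ess\,inf}h(n+1)\ge\operatorname{ess\,inf}h(n)-C(a)\sup_{n\le t\le n+1}\big(1+|\beta(t)-\beta(n)|\big)^{p_0} .
\]
Summing and taking expectations,
\[
\int_0^n\bbE\int f(u)\,d\mm\,dt=-\bbE\int h(n)\,d\mm\le C(a)\,n .
\]
In case (b), let $\nu\to0$ and use Fatou's lemma, which applies because $f$ is bounded below.
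\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:2}]
In case (a), let $\bbG$ be the compact metrizable group dual to the group generated by the spectrum of $G$. In case (b), let $\bbG=\bbT^P$. Let $\Omega$ be the two-sided Wiener space with its shifts $\sigma_t$, and let $\mathcal F_0$ be generated by the past $(\beta(t))_{t\le0}$. Put $\Xi=(\Omega,\mathcal F_0)\times\bbG$.

For $w\in L^1(\Xi)$, let $u^w$ be the solution with random initial datum $w$, and define
\[
\cT_tw=u^w(t)\circ\sigma_{-t}\in L^1(\Xi).
\]
By pathwise uniqueness, $(\cT_t)$ is a semigroup. By Section~\ref{S:2} it is nonexpansive and preserves the integral, so it preserves order. The orbit of a constant $w_0=a$ is continuous, because
\[
\|w_{t+s}-w_t\|_{L^1}\le\|w_s-w_0\|_{L^1}=\bbE\|u^a(s)-a\|_{L^1(\bbG)}\to0\quad\text{as }s\to0 .
\]
Proposition~\ref{P:7.1} and the coercivity of $f$ give the bound required in Lemma~\ref{L:7.1}, with $T_n=n$. If $f$ is superlinear they also give uniform integrability.

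A common fixed point $w$ satisfies $u^w(t)=w\circ\sigma_t$. Since $w$ is independent of the future of $\beta$, its law is an invariant measure, and it has a finite first moment. The mean $\int w\,d\mm$ is conserved by the equation. It is thus invariant under the ergodic shifts $\sigma_t$, and hence deterministic. In the superlinear case Lemma~\ref{L:7.1} gives fixed points with mean at least $a$ and with mean at most $a$, and $a$ is arbitrary.
\end{proof}

\appendix

\section{Analyticity}\label{S:A}

We prove Proposition~\ref{P:3.1}(i). After multiplying $g_0$ by a positive constant, it is enough to work near a point $(a_0,1)$. One cannot simply take $s$ complex in Lemma~\ref{L:3.2}, because $sZ$ would leave the strip of (F1). We shall make only a bounded part of the noise complex, and treat the rest by a change of measure.

{\em Step \#1: bounded complex perturbations.} For a continuous path $b$ on $[-n,0]$ put $\|b\|=\max_{1\le j\le n}\osc_{[-j,1-j]}b$, and let
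\[
\zeta[a,b](t)=a+\int_{-n}^te^{(t-r)\Delta}g_0\cdot db(r).
\]
Integration by parts on each unit interval gives $\|\zeta-a\|_\infty\le C\|b\|$, uniformly in $n$. For real $(a,b)$, let $v_n=\zeta+w$, where $w_t+\div\bff(\zeta+w)=\Delta w$ and $w(-n)=0$. Put
\[
\Phi_n(a,b)=\la\bff(v_n(0))\ra,\qquad\Phi_0=\bff(a),\qquad D_n=\Phi_n-\Phi_{n-1}.
\]
Applying \eqref{e3.1} to $v-v_n$, we obtain
\begin{equation}\label{eA.1}
F(a,s)=\bff(a)+\sum_{n\ge1}\bbE D_n(a,s\beta).
\end{equation}

We claim that there is $\rho>0$, independent of $n$ and of the real path $b$, such that $D_n(a_0+a',b+b')$ extends holomorphically to complex $(a',b')$ with $|a'|+\|b'\|<\rho$, and
\begin{equation}\label{eA.2}
|D_n(a_0+a',b+b')|\le Ce^{-\kappa n/2}\big(1+\osc_{[-n,1-n]}b\big).
\end{equation}

Let $v_n$ correspond to $(a_0,b)$, let $\zeta'=\zeta[a',b']$, and let $Q_{r,t}$ have drift $\bff'(v_n)$. We seek the perturbed solution as $\tilde v_n=v_n+\zeta'+w'$, where
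\[
w'(t)=-\int_{-n}^tQ_{r,t}\div\big[\bff(v_n+\zeta'+w')-\bff(v_n)-\bff'(v_n)w'\big](r)\,dr .
\]
For small $\zeta'$ and $w'$, (F1) bounds the bracket by $L|\zeta'|+C(|\zeta'|+|w'|)^2$, and its Lipschitz constant in $w'$ by $C(|\zeta'|+|w'|)$. By \eqref{e3.2}, for small $\rho$ the right side is a contraction on a ball of radius $C\rho$ in $C([-n,0]\times Y;\mathbb C)$, uniformly in $n$ and $b$. Its fixed point is holomorphic in $(a',b')$, and $|\operatorname{Im}\tilde v_n|\le C\rho$.

On $[1-n,0]$, the difference $z=\tilde v_n-\tilde v_{n-1}$ has mean zero and solves $z_t+\div(\tilde bz)=\Delta z$, with $|\operatorname{Re}\tilde b|\le L$ and $|\operatorname{Im}\tilde b|\le C\rho$. Apply Lemma~\ref{L:3.1} with drift $\operatorname{Re}\tilde b$, and treat the imaginary part as a source. The quantity $\mathcal N=\sup_te^{\kappa(t+n-1)/2}\|z(t)\|_\infty$ then satisfies
\[
\mathcal N\le C\|z(1-n)\|_\infty+C\rho\,\mathcal N .
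\]
Finally, $z(1-n)=\tilde v_n(1-n)-a_0-a'$ is bounded by $C(1+\osc_{[-n,1-n]}b)$, by the first estimate in the proof of Lemma~\ref{L:3.2}. For small $\rho$ this proves \eqref{eA.2}.

{\em Step \#2: change of measure.} On each of the $n$ unit intervals, expand the increments of $\beta$ in the L\'evy--Ciesielski series $\sum_i\xi_i\psi_i$, with independent standard Gaussian variables $\xi_i$. On one interval there are at most $m2^l$ functions $\psi_i$ of level $l\ge0$, and the sum of their moduli is at most $m2^{-l/2}$ at every point. For $i$ of level $l$, put $R_i=l+1$, and let $\hat\xi_i$ be $\xi_i$ truncated to $[-R_i,R_i]$. The path $\hat\beta$ with coefficients $\hat\xi_i$ satisfies $\|\hat\beta\|\le C$, with a deterministic $C$ independent of $n$.

Put $\xi_i^s=\xi_i+(s-1)\hat\xi_i$ and
\[
J_i(s)=\begin{cases}1,&|\xi_i|\le R_i,\\[2pt]
s^{-1}\exp\big(\tfrac12\xi_i^2-\tfrac12(\xi_i^s/s)^2\big),&|\xi_i|>R_i .\end{cases}
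\]
For real $s>0$, a change of variables shows that $\xi_i^s$ has the law of $s\xi_i$ under the probability with density $J_i(s)$. For complex $s$ with $|s-1|\le\rho'$, and $\rho'$ small, we have $|J_i(s)|\le\exp(C\rho'\xi_i^2\mathbf 1_{|\xi_i|>R_i})$. Hence
\[
\bbE\sup_{|s-1|\le\rho'}|J_i(s)|^2\le1+C\rho'e^{-R_i^2/4}.
\]
Almost surely only finitely many $i$ have $|\xi_i|>R_i$. So $J(s)=\prod_iJ_i(s)$ is a finite product, holomorphic in $s$. Since $\sum_l2^le^{-(l+1)^2/4}<\infty$,
\begin{equation}\label{eA.3}
\bbE\prod_i\sup_{|s-1|\le\rho'}|J_i(s)|^2\le e^{C\rho'n}.
\end{equation}
In particular, the partial products converge to $J(s)$ in $L^1$. So, for real $s$, the path $\beta+(s-1)\hat\beta$ has the law of $s\beta$ under the probability with density $J(s)$. That is,
\[
\bbE D_n(a,s\beta)=\bbE\big[D_n\big(a,\beta+(s-1)\hat\beta\big)\,J(s)\big].
\]

By Step \#1, for small $\rho'$ the right side is holomorphic in the polydisc $|a-a_0|<\rho'$, $|s-1|<\rho'$. By \eqref{eA.2}, \eqref{eA.3} and the Cauchy--Schwarz inequality, it is bounded there by $Ce^{-\kappa n/2+C\rho'n}$. If $\rho'$ is small enough, the series \eqref{eA.1} therefore converges uniformly on this polydisc. Hence $F$ is analytic near $(a_0,1)$. \qed

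\end{document}
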